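\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Localization in weakly wiggled layers]{Localization up to the effective edge in weakly wiggled quantum waveguides and layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

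\begin{abstract}
We consider the Dirichlet Laplacian in a randomly wiggled layer in $\RR^{d+1}$, $d\ge1$, with a small but fixed coupling constant $\kappa$. We identify an effective spectral edge $E_*=1+\cV\kappa^2+o(\kappa^2)$, above which the integrated density of states follows the free Weyl law. For couplings with a bounded density we prove Anderson and dynamical localization at all energies below $E_*-\tau$. For $d\le3$ the width $\tau$ is of order $(\kappa^4|\log\kappa|)^{2/(4-d)}$, which is the critical scale up to the logarithm. For $d\ge4$ it is exponentially small. For $d\le3$ we also prove the Halperin--Lax law for the tail of the density of states, up to constants in the exponent. Continuum alloy-type operators are a special case.
\end{abstract}

\maketitle

\section{Introduction}

Weak disorder changes the bottom of a spectrum in two ways. It displaces the edge of the band, and below the displaced edge it creates a tail of states which are bound by rare fluctuations of the medium. The whole tail is expected to be localized. In three and more dimensions the transition to extended states is expected to occur at its upper end. Proofs of localization usually reach only the lower part of the tail.

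Consider $-\Delta+\nu V_\omega$ with an alloy-type potential and a small coupling $\nu$. A cube of side $R$ carries kinetic energy $R^{-2}$, and the mean of the potential over it fluctuates by $\nu R^{-d/2}$. For $d\le3$ the two are comparable at the energy $\nu^{4/(4-d)}$. This is the predicted width of the critical region around the displaced edge. At a larger distance $s$ below the edge, the density of states should behave like $\exp(-cs^{2-d/2}\nu^{-2})$, as found by Halperin and Lax \cite{HL} and by Zittartz and Langer \cite{ZL}. Klopp \cite{K1,K2} proved localization in energy regions of size of order $\nu$, on the lattice and in the continuum. For the Anderson model on $\ZZ^3$, Elgart \cite{E} came within $\nu^{4-\varepsilon}$ of the displaced edge by a diagrammatic expansion; see also \cite{CE}. The recent preprints \cite{O1,O2} prove, for uniformly distributed lattice potentials, pure point spectrum for $d=2$ and the existence of absolutely continuous spectrum at weak disorder for $d\ge3$.

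Less is known for geometric disorder, which affects the principal part of the operator. Localization near the bottom of the spectrum holds for waveguides of random width \cite{KS} and with random Robin conditions \cite{ACNT}. Both models are monotone in the random variables. Borisov and Veseli\'c \cite{BV} introduced the randomly wiggled strip, whose quadratic form is neither monotone nor linear in them. They proved an initial length scale estimate in which the coupling constant has to tend to zero as the length grows. They left open a Lifshitz bound, a Wegner estimate, and localization. Their approach was extended to curved strips \cite{BV2} and to multidimensional layers \cite{BGV}. Localization was obtained in \cite{BTV} for weak perturbations which expand the spectrum. Wiggling does not expand it.

In this paper we treat the model of \cite{BV} in every dimension, and we allow an additional alloy-type potential. The coupling constant $\kappa$ is independent of the volume, and the effective strength of the disorder is $\nu=\kappa^2$. We show that there is an energy $E_*(\kappa)$ above which the integrated density of states is that of a free particle. Below $E_*$, apart from a narrow window, we prove localization. In terms of $\nu$ the width of the window is of order
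\[
(\nu^2|\log\nu|)^{2/(4-d)}\quad(d\le3),\qquad e^{-c/\nu}\quad(d=4),\qquad e^{-c/\nu^2}\quad(d\ge5).
\]
As far as we know, these bounds are new in the continuum even for ordinary potentials. For $d=3$ the width $\nu^4\log^2\nu$ is smaller than the one obtained on the lattice in \cite{E}. We also prove a Lifshitz bound and localization near the bottom of the spectrum for every $\kappa$, when the flat layer is an admissible configuration.

The proof has two parts. The first concerns the ground state on a torus whose size is close to the critical length. As long as this state is nearly flat, the ground state transform and Nash's inequality show that each random variable has little influence on it. Concentration of measure then shows that it is nearly flat with high probability. A continuity argument in $\kappa$ removes the circularity. Sensitivity estimates of this kind are familiar from stochastic homogenization \cite{GO}. The second part is a multiscale analysis in which the Wegner estimate is obtained scale by scale from Cartan's lemma. This idea, and the use of resampling to find a non-resonant configuration, are due to Bourgain \cite{B}; see also Kr\"uger \cite{Kr}. They work on the lattice. To handle random second order coefficients we reduce the problem to a finite determinant by means of an absorbing term of finite rank.

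The main difference from \cite{E} is that we never expand the resolvent. The energy $E_*$ is defined as a mean ground state energy, so it contains all self-energy corrections. The main difference from the work \cite{KN,KLNS} on non-monotone potentials is that no reflection symmetry is used.

Section \ref{s:model} defines the model, and Section \ref{s:results} states the results. In Section \ref{s:reduction} we derive them from two propositions, which are proved in Sections \ref{s:torus} and \ref{s:msa}.

\section{Model}\label{s:model}

Let $d\ge1$ and $l>0$. Let $g\in C_0^2((0,l)^d)$ and $v\in L^\infty((0,l)^d)$ be real functions, extended by zero. Let $\omega_k$, $k\in\ZZ^d$, be independent random variables with a common law $\mu$ on $[0,1]$. For $\kappa>0$ put
\[
h(x)=\kappa\sum_k\omega_k\,g(x-lk),\qquad W(x)=\kappa^2\sum_k\omega_k\,v(x-lk).
\]
We study the operator $\cH=-\Delta+W(x)$ with Dirichlet conditions in the layer
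\[
\{(x,x_{d+1})\in\RR^{d+1}\mid h(x)<x_{d+1}<h(x)+\pi\}.
\]
The model of \cite{BV} is the case $d=1$, $v=0$. If $g=0$, then the restriction of $\cH-1$ to the first transverse mode is the alloy-type operator $-\Delta+\nu\sum_k\omega_kv(\cdot-lk)$ in $L^2(\RR^d)$ with $\nu=\kappa^2$. For small $\kappa$ the other modes do not contribute below the energy $3$.

In the variable $y=x_{d+1}-h(x)$ the layer becomes $\RR^d\times(0,\pi)$, and the form of $\cH$ becomes
\begin{equation}\label{form}
q[u]=\int|\nabla_xu-\nabla h\,\partial_yu|^2+|\partial_yu|^2+W|u|^2=q_0[u]+q_1[u]+q_2[u],
\end{equation}
where
\[
q_0[u]=\int|\nabla u|^2,\quad q_1[u]=-2\operatorname{Re}\int\nabla h\cdot\nabla_xu\;\overline{\partial_yu},\quad q_2[u]=\int|\nabla h|^2|\partial_yu|^2+W|u|^2.
\]
We always use these coordinates. The matrix $A$ of the principal part is Lipschitz, and $A=I+O(\kappa)$.

The cells are $Q_k=(lk+(0,l)^d)\times(0,\pi)$, and $\chi_k$ is the indicator function of $Q_k$. On $\ZZ^d$ we use the maximum norm. A \emph{cube of side $L$} is a translate $\Lambda$ of $\{0,\dots,L-1\}^d$. We write $\chi_\Lambda=\sum_{k\in\Lambda}\chi_k$, and $\cH_\Lambda$ for the Dirichlet restriction of $\cH$ to the region covered by the cells of $\Lambda$. If $N_L(E)$ is the number of its eigenvalues in $(-\infty,E]$, the integrated density of states is
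\[
N(E)=\lim_{L\to\infty}(lL)^{-d}\,\EE\,N_L(E).
\]

The position of the edge involves the symbol
\[
\varrho(\xi)=\frac{16}{\pi^2}\sum_{n=2,4,\dots}\frac{n^2|\xi|^2}{(n^2-1)(n^2-1+|\xi|^2)},
\]
which is positive for $\xi\ne0$ and $O(|\xi|)$. With $\widehat g(\xi)=\int e^{-i\xi\cdot x}g(x)\,dx$ and $\bar\omega=\EE\,\omega_0$, set
\begin{equation}\label{V}
\cV(\mu)=\frac{\bar\omega}{l^d}\int v+\frac{\bar\omega^2}{l^{2d}}\sum_{\xi\in\frac{2\pi}l\ZZ^d}\varrho(\xi)|\widehat g(\xi)|^2+\frac{\operatorname{Var}\omega_0}{(2\pi l)^d}\int_{\RR^d}\varrho(\xi)|\widehat g(\xi)|^2\,d\xi .
\end{equation}
We call the model \emph{non-degenerate} in either of two cases: $g\ne0$ and $\supp\mu$ contains at least three points; or $g=0$, $\int v\ne0$ and $\mu$ is not a point mass.

\section{The effective edge and localization}\label{s:results}

The first theorem needs no regularity of $\mu$. Let $c_d$ be the volume of the unit ball in $\RR^d$ divided by $(2\pi)^d$.

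\begin{theorem}\label{th:edge}
Let $\varepsilon\in(0,1)$. There are constants $\kappa_0,c,C>0$ and, for $\kappa\le\kappa_0$, an energy
\[
E_*(\kappa)=1+\cV(\mu)\kappa^2+o(\kappa^2),\qquad\kappa\to0,
\]
with the following properties. Put
\[
\tau=\begin{cases}C(\kappa^4|\log\kappa|)^{2/(4-d)},&d\le3,\\ \exp(-c\kappa^{-2}),&d=4,\\ \exp(-c\kappa^{-4}),&d\ge5.\end{cases}
\]
\begin{enumerate}
\item[(i)] For $\tau\le s\le c$,
\[
(1-\varepsilon)c_ds^{d/2}\le N(E_*+s)\le(1+\varepsilon)c_ds^{d/2}.
\]
\item[(ii)] $N(E_*-\tau)\le\tau^d$. If $d\le3$, then for $\tau\le s\le\kappa^2$,
\[
N(E_*-s)\le\exp\bigl(-c\,s^{2-d/2}\kappa^{-4}\bigr).
\]
\item[(iii)] If the model is non-degenerate, then for $\tau\le s\le c\kappa^2$,
\[
N(E_*-s)\ge c\,s^{d/2}\exp\bigl(-C\,s^{2-d/2}\kappa^{-4}\bigr).
\]
\end{enumerate}
\end{theorem}

For $d\le3$ the prefactor in (iii) can be absorbed in the exponential. Thus (ii) and (iii) give the Halperin--Lax law $-\log N(E_*-s)\asymp s^{2-d/2}\kappa^{-4}$.

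Put $\zeta=1/(7d+7)$. We say that $\cH$ is \emph{localized} in an open interval $J$ if the following three statements hold.
\begin{enumerate}
\item[(L1)] Almost surely the spectrum in $J$ is pure point, and the eigenfunctions decay exponentially.
\item[(L2)] There is a constant $C'$ such that for all $j,k\in\ZZ^d$,
\[
\EE\sup_{|f|\le1}\|\chi_kf(\cH)1_J(\cH)\chi_j\|\le C'e^{-|k-j|^\zeta},
\]
where $f$ ranges over Borel functions.
\item[(L3)] For all sufficiently large $L$, all cubes $\Lambda$ of side $L$ and all $E\in J$,
\[
\PP\bigl(\dist(E,\sigma(\cH_\Lambda))<e^{-\sqrt L}\bigr)\le e^{-L^\zeta}.
\]
\end{enumerate}

\begin{theorem}\label{th:loc}
Suppose that $\mu$ has a bounded density. Then the constants in Theorem \ref{th:edge} can be chosen so that, for $\kappa\le\kappa_0$, the operator $\cH$ is localized in $(-\infty,E_*-\tau)$. Almost surely every eigenfunction $\psi$ with eigenvalue $E$ in this interval satisfies
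\[
\limsup_{|k|\to\infty}|k|^{-1}\log\|\chi_k\psi\|\le-c\sqrt{E_*-E}.
\]
\end{theorem}

By Theorem \ref{th:edge}(iii), in a non-degenerate model the spectrum reaches down at least to $E_*-c\kappa^2$. Since $\tau=o(\kappa^2)$, the theorem covers the whole tail except for a vanishing fraction of its width.

The last result holds at every strength of the disorder.

\begin{theorem}\label{th:bottom}
Let $v=0$, $g\ne0$ and $\kappa>0$, and suppose that $0\in\supp\mu\ne\{0\}$. Then $\inf\sigma(\cH)=1$ almost surely, and $N(1+s)\le\exp(-cs^{-d/2})$ for small $s>0$. If $\mu$ has a bounded density, then $\cH$ is localized in $(-\infty,1+s_0)$ for some $s_0>0$.
\end{theorem}

\begin{remark}
We do not prove that there are extended states above $E_*$, and we do not prove localization for singular laws $\mu$. For $d\le3$ we expect that the logarithm in $\tau$ can be removed. For $d\ge4$ we do not claim that the power of $\kappa$ in the exponent is optimal.
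\end{remark}

\section{Proof of Theorems \ref{th:edge}, \ref{th:loc} and \ref{th:bottom}}\label{s:reduction}

For an integer $R\ge2$, extend the configuration in a cube of side $R$ periodically and consider \eqref{form} on $\TT\times(0,\pi)$, where $\TT=(\RR/lR\ZZ)^d$. Let $\lambda_R$ be the lowest eigenvalue. Let $\varphi_R>0$ be the ground state, normalized by $\la\varphi_R,\sin y\ra=\|\sin y\|^2$. Put
\[
E_R=E_R(\mu)=\EE\,\lambda_R,\qquad
\Gamma_R=\begin{cases}R^{4-d},&d\le3,\\ \log R,&d=4,\\ 1,&d\ge5.\end{cases}
\]
Let $\cV_R(\mu)$ be the expression \eqref{V} with the integral in $\xi$ replaced by its Riemann sum over $\frac{2\pi}{lR}\ZZ^d$. The corresponding sum of $|\xi|^2|\widehat g|^2$ is independent of $R$ by Parseval's identity, and $\varrho=O(|\xi|)$. Hence the Riemann sums converge to the integral as $R\to\infty$.

\begin{proposition}\label{p:torus}
There are constants $c_1,C_1>0$, and for every $\delta\in(0,\frac1{12}]$ constants $c_\delta,\kappa_\delta>0$, all independent of $\mu$, such that the following holds whenever $\kappa\le\kappa_\delta$ and $\kappa^4\Gamma_R\log R\le c_\delta$.
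\begin{enumerate}
\item[(a)] With probability at least $1-\pi_R$, where $\pi_R=\exp(-c_1\delta^2\kappa^{-4}/\Gamma_R)$,
\begin{equation}\label{regular}
|\lambda_R-E_R|\le\delta R^{-2},\qquad \sup\Bigl|\frac{\varphi_R}{\sin y}-1\Bigr|\le2\delta .
\end{equation}
\item[(b)] For any two laws $\mu,\mu'$ on $[0,1]$,
\[
\bigl|E_R(\mu')-E_R(\mu)-\kappa^2\bigl(\cV_R(\mu')-\cV_R(\mu)\bigr)\bigr|\le C_1\delta\kappa^2\|\mu'-\mu\|_{\rm TV}.
\]
\end{enumerate}
\end{proposition}

Set $\alpha=6d+6$ and $p=(2d+1)\alpha$.

\begin{proposition}\label{p:msa}
Let $\mu$ have a bounded density and let $\kappa_1>0$. There are $\ell_{\min}$ and $c>0$ with the following property. Let $\kappa\le\kappa_1$, $0<E_1\le2$, $\ell_0\ge\ell_{\min}$ and $\ell_0^{-1/2}\le s\le1$. Suppose that cubes $\Lambda$ of every side $\ell\in[\ell_0,\ell_0^\alpha]$ satisfy
\begin{equation}\label{initial}
\PP\bigl(\inf\sigma(\cH_\Lambda)<E_1+s\bigr)\le\ell^{-p}.
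\end{equation}
Then $\cH$ is localized in $(0,E_1)$, and its eigenfunctions there decay at a rate of at least $c\sqrt s$.
\end{proposition}

In our applications $\cH\ge\frac12$, so the lower endpoint $0$ plays no role.

We use two standard identities. For a real Lipschitz partition of unity $\sum\eta_i(x)^2=1$,
\begin{equation}\label{IMS}
q[u]=\sum_iq[\eta_iu]-\sum_i\int|\nabla\eta_i|^2|u|^2.
\end{equation}
The ground state transform on the torus reads
\begin{equation}\label{gst}
q[\varphi_Rf]-\lambda_R\|\varphi_Rf\|^2=\int\varphi_R^2\,A\nabla f\cdot\nabla\overline f.
\end{equation}
Dirichlet bracketing, and \eqref{IMS} for cubes of side $R$ with overlap $r\in[1,R/2]$, give
\begin{equation}\label{bracket}
(lR)^{-d}\,\EE N_R(E)\le N(E)\le(l(R-r))^{-d}\,\EE N_R(E+Cr^{-2}).
\end{equation}
Moreover $N_R(E)\le CR^d$ for bounded $E$ and every configuration.

\begin{proof}[Proof of Theorem \ref{th:edge}]
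Fix a small $\delta$, depending on $\varepsilon$ and $\mu$, and take $\kappa\le\min(\delta,\kappa_\delta)$. Put $p'=4\alpha(p+d)+d$ and $c_0=\min(c_\delta,c_1\delta^2/p')$. Let $R_*$ be the largest integer $R$ with $\kappa^4\Gamma_R\log R\le c_0$, and define
\[
E_*=E_{R_*}.
\]
Then $\pi_R\le R_*^{-p'}$ for all $R\le R_*$. We have $R_*\asymp(\kappa^4|\log\kappa|)^{-1/(4-d)}$ for $d\le3$, $\log R_*\asymp\kappa^{-2}$ for $d=4$, and $\log R_*\asymp\kappa^{-4}$ for $d\ge5$. By the choice of the constants in $\tau$ we can therefore make $\tau R_*^2$ larger than any prescribed constant.

Call a cube $\Lambda$ of side $R\le R_*$ \emph{regular} if \eqref{regular} holds for it. Let $\lambda_n^0$ be the Dirichlet eigenvalues of the flat layer over this cube. Compare \eqref{gst} with the same identity for the flat layer, whose ground state is $\sin y$. The min-max principle shows that the eigenvalues of $\cH_\Lambda$ for a regular cube satisfy
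\begin{equation}\label{compare}
\lambda_n(\Lambda)-\lambda_R=(1+O(\delta))(\lambda_n^0-1).
\end{equation}
In particular $|\lambda_1(\Lambda)-E_R|\le CR^{-2}$. We claim that
\begin{equation}\label{ER}
|E_R-E_*|\le CR^{-2},\qquad2\le R\le R_*,
\end{equation}
with $C$ independent of $\delta$. With positive probability the torus of side $R_*$ and all its $R_*^d$ subcubes $\Lambda$ of side $R$ are regular. By monotonicity and \eqref{IMS},
\[
\min_\Lambda\lambda_1(\Lambda)-CR^{-2}\le\lambda_{R_*}\le\min_\Lambda\lambda_1(\Lambda),
\]
and \eqref{ER} follows.

To obtain the expansion of $E_*$, take $R=\lceil\kappa^{-7/6}\rceil\le R_*$. Then $\kappa^4\Gamma_R\log R\to0$ and $R^{-2}=o(\kappa^2)$. So Proposition \ref{p:torus}(b) applies, for small $\kappa$, with an arbitrarily small value of its parameter. Taking for $\mu'$ the point mass at $0$ gives $E_R=1+\kappa^2\cV(\mu)+o(\kappa^2)$. Now use \eqref{ER}.

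(i) Take $R=\lceil\delta^{-2}s^{-1/2}\rceil\le R_*$ and $r=\lceil\delta R\rceil$. The errors $R^{-2}$ and $r^{-2}$ are $O(\delta^2s)$. By \eqref{compare}, \eqref{ER} and a count of lattice points, a regular cube has $(1+O(\delta))c_d(lR)^ds^{d/2}$ eigenvalues below $E_*+s+O(r^{-2})$. Hence \eqref{bracket} gives
\[
N(E_*+s)=(1+O(\delta))c_ds^{d/2}+O(R_*^{-p'}).
\]
The last term is negligible because $s\ge R_*^{-2}$.

(ii) If $s\ge C'R^{-2}$ with $C'$ large, a regular cube of side $R$ has no eigenvalue below $E_*-s+C\lfloor R/2\rfloor^{-2}$. So $N(E_*-s)\le C\pi_R$ by \eqref{bracket}. The choices $R=R_*$ and $R=\lceil(C'/s)^{1/2}\rceil$ give the two bounds.

(iii) The first variation of $\cV$ at $\mu$ is integration against a polynomial $P(t)$ of degree at most two. If $g\ne0$, its degree is two. If $g=0$, then $P(t)=tl^{-d}\int v$. By non-degeneracy $P$ is not constant on $\supp\mu$. Let $\phi=\int P\,d\mu-P$ and $\mu_\theta=(1+\theta\phi)\mu$. For small $\theta\ge0$ and large $R$ we have $\cV_R(\mu_\theta)\le\cV_R(\mu)-2c_2\theta$, with $c_2>0$ depending only on the model. If $\delta$ was chosen small enough, Proposition \ref{p:torus}(b) gives
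\[
E_R(\mu_\theta)\le E_R(\mu)-c_2\theta\kappa^2.
\]
Take $R=\lceil s^{-1/2}\rceil$ and $\theta=C''s\kappa^{-2}$ with $C''$ large. This $\theta$ is small because $s\le c\kappa^2$. By Proposition \ref{p:torus}(a) for $\mu_\theta$, \eqref{compare} and \eqref{ER}, the event $\mathcal A=\{\lambda_1(\Lambda)\le E_*-s\}$ has probability at least $\frac12$ under the product of the laws $\mu_\theta$. The Cauchy--Schwarz inequality yields
\[
\tfrac14\le\PP(\mathcal A)\Bigl(1+\theta^2\int\phi^2d\mu\Bigr)^{R^d}.
\]
Since $\theta^2R^d\le Cs^{2-d/2}\kappa^{-4}$, the first inequality in \eqref{bracket} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Let $\ell_0=R_*^4$, and let $\Lambda$ have side $\ell\in[\ell_0,\ell_0^\alpha]$. If all cubes of side $R_*$ which meet $\Lambda$ are regular, then $\cH_\Lambda\ge E_*-CR_*^{-2}$ by \eqref{IMS}. This fails with probability at most $(2\ell)^dR_*^{-p'}\le\ell^{-p}$. Thus \eqref{initial} holds with $E_1=E_*-2s$ for every $s\in[\tau/2,\frac14]$. Also $s\ge R_*^{-2}=\ell_0^{-1/2}$, and $\ell_0\ge\ell_{\min}$ for small $\kappa$. Apply Proposition \ref{p:msa} with $s=2^{n-1}\tau$, $n=0,1,\dots$.
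\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bottom}]
Let $e_k[u]$ be the contribution of $Q_k$ to $q[u]-\|u\|^2$, and put $U(x)=\|u(x,\cdot)\|_{L^2(0,\pi)}$. For real $u$,
\[
U\nabla U=\int_0^\pi u\,(\nabla_xu-\nabla h\,\partial_yu)\,dy.
\]
Together with $\int|\partial_yu|^2dy\ge U^2$, this shows that $e_k[u]$ is at least the integral of $|\nabla U|^2$ over the base of $Q_k$. So $\cH\ge1$. Since $0\in\supp\mu$, arbitrarily large, arbitrarily flat regions occur almost surely, and $\inf\sigma(\cH)=1$.

Choose $t_0>0$ with $p_0=\mu([t_0,1])>0$. If $e_k[u]=0$, then $u=\phi(x)\sin y$ with $\nabla\phi\,\sin y=\phi\nabla h\cos y$ in $Q_k$. For $\omega_k>0$ this forces $u=0$. By compactness, $e_k[u]\ge c\|\chi_ku\|^2$ whenever $\omega_k\ge t_0$. With probability at least $1-e^{-cR^d}$, a proportion $p_0/2$ of the cells of a cube $\Lambda$ of side $R$ have $\omega_k\ge t_0$. Poincar\'e's inequality for $U$ then gives
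\[
\sum_{k\in\Lambda}e_k[u]\ge cR^{-2}\|\chi_\Lambda u\|^2.
\]
Neumann bracketing with $R\asymp s^{-1/2}$ yields the bound on $N(1+s)$. For $s=\ell_0^{-1/2}$ and $E_1=1+s$ it also bounds the probability in \eqref{initial} by $\ell^d\exp(-c\ell_0^{d/4})$. For large $\ell_0$ Proposition \ref{p:msa} applies.
\end{proof}

\section{The ground state on a torus}\label{s:torus}

In this section we prove Proposition \ref{p:torus}. We write $\lambda=\lambda_R$ and $\varphi=\varphi_R$, and $\cH$ denotes the operator on the torus. All functions are real. The constants $c,C$ depend only on $d,l,g,v$. The transverse Poincar\'e inequality and the test function $\sin y$ give
\begin{equation}\label{lambda}
|\lambda-1|\le C\kappa^2.
\end{equation}

Let $\|u\|_k$ be the norm in $H^1(Q_k)$. Decompose $u=\phi(x)\sin y+u^\perp$, where $u^\perp$ is orthogonal to $\sin y$ for every $x$. On functions with $u=u^\perp$ the form $q_0-1$ is coercive in $H^1$. Since $\int_0^\pi\sin y\cos y\,dy=0$,
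\begin{equation}\label{cancel}
q_1(u,u')=0\quad\text{if }u^\perp=u'^\perp=0,
\end{equation}
and the same holds cell by cell. This is the reason why the effective coupling is $\kappa^2$. Define the corrector $w=w^\perp$ by
\begin{equation}\label{w}
(q_0-1)(w,f)=-q_1(\sin y,f)\quad\text{for all }f=f^\perp.
\end{equation}

We measure the flatness of $\varphi$ by its cell averages. Put
\[
a_k=\frac2{\pi l^d}\chi_k\sin y,\qquad \bar a=R^{-d}\sum_ka_k,\qquad F_k=\la a_k,\varphi\ra-1,\qquad Y=\max_k|F_k|.
\]
The normalization of $\varphi$ says that $\la\bar a,\varphi\ra=1$. Thus $\sum_kF_k=0$ and $|F_k|\le R^d$. By translation invariance, $\EE F_k=0$.

\begin{lemma}\label{l:flat}
Let $\delta\in(0,\frac1{12}]$. There is $\kappa_\delta\in(0,\delta]$ such that, for $\kappa\le\kappa_\delta$, every $R$ and every configuration with $Y\le\frac12$,
\begin{gather*}
\Bigl|\frac\varphi{\sin y}-1\Bigr|\le Y+\delta,\qquad\|\varphi-\sin y\|_{C^1}\le C(Y+\delta),\\
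\max_k\|w\|_k\le C\kappa,\qquad\max_k\|\varphi^\perp-w\|_k\le C\kappa(Y+\delta).
\end{gather*}
\end{lemma}

\begin{proof}
The Schauder estimate up to the boundary \cite[Ch.~8]{GT} gives $\|\varphi\|_{C^{1,1/2}}\le C\|\varphi\|_\infty$. So $\varphi\ge\frac12\|\varphi\|_\infty$ on a ball of fixed radius which stays away from the boundary. As $\varphi\ge0$, it follows that $\|\varphi\|_\infty\le C\max_k\la a_k,\varphi\ra\le C$.

Along any sequence with $\kappa\to0$, lattice translates of $\varphi$ therefore have a subsequence which converges locally in $C^1$. By \eqref{lambda} the limit is a bounded solution of $-\Delta u=u$ in the flat layer, with Dirichlet conditions. Its transverse Fourier coefficients are bounded solutions of $\Delta\phi_n=(n^2-1)\phi_n$. Hence it is a multiple of $\sin y$. This shows that for small $\kappa$,
\[
\|\varphi-(1+F_k)\sin y\|_{C^1(Q_k)}\le\delta/2\quad\text{for all }k,
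\]
which implies the first two bounds.

Suppose that $z=z^\perp$ satisfies $|(q_0-1)(z,f)|\le B\sum_j\|f\|_j$ for all $f=f^\perp$. Take $f=e^{-2\gamma\dist(x,lk)}z$ with a small fixed $\gamma>0$. Coercivity gives $\|z\|_k\le CB$. For $z=w$ we may take $B=C\kappa$. For $z=\varphi^\perp-w$ we have
\[
(q_0-1)(z,f)=-q_1(\varphi-\sin y,f)-q_2(\varphi,f)+(\lambda-1)\la\varphi,f\ra,
\]
so we may take $B=C\kappa(Y+\delta)$.
\end{proof}

From now on $\kappa\le\kappa_\delta$.

\begin{lemma}\label{l:nash}
Let $Y\le\frac12$ and $b=a_k-(1+F_k)\bar a$, so that $\la b,\varphi\ra=0$. Let $u$ be the solution of $(\cH-\lambda)u=b$ which is orthogonal to $\varphi$. Then
\[
\|u\|_{H^1}^2\le C\Gamma_R,\qquad\|u^\perp\|_{H^1}^2\le C\kappa^2\Gamma_R.
\]
\end{lemma}

\begin{proof}
We follow Nash \cite{N}. By Lemma \ref{l:flat} we have $\varphi\asymp\sin y$. So the form \eqref{gst}, which we call $\mathcal E[f]$, is comparable to $\int|\nabla f|^2\sin^2y$. For $1\le r\le R$, divide $\TT$ into boxes with sides comparable to $r$. Over each box the Poincar\'e inequality with weight $\sin^2y$ holds with constant $Cr^2$, because the transverse operator has a spectral gap. Hence, with norms taken in the measure $\varphi^2\,dx\,dy$,
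\begin{equation}\label{nash}
\|f\|_2^2\le Cr^2\mathcal E[f]+Cr^{-d}\|f\|_1^2.
\end{equation}
Also $\|f\|_2^2\le CR^2\mathcal E[f]$ if $f$ has mean zero.

Let $f_t=\varphi^{-1}e^{-t(\cH-\lambda)}b$ and $n(t)=\|f_t\|_2^2$. The semigroup preserves positivity and fixes $\varphi$, so $\|f_t\|_1\le\int|b|\varphi\le C$. Moreover $f_t$ has mean zero, $n(0)=\|b\|^2\le C$, and $n'=-2\mathcal E[f_t]$. Optimizing over $r$ in \eqref{nash} and integrating the resulting differential inequality gives $n(t)\le C(1+t)^{-d/2}$ for $t\le R^2$. For $t\ge R^2$ the spectral gap gives $n(t)\le CR^{-d}e^{-ct/R^2}$. Therefore
\[
\|u\|^2=\la b,(\cH-\lambda)^{-2}b\ra=4\int_0^\infty t\,n(t)\,dt\le C\Gamma_R.
\]
The $H^1$ bound follows from $q[u]=\lambda\|u\|^2+\la b,u\ra$. Finally, test the equation with $u^\perp$. Since $\la b,u^\perp\ra=0$,
\[
(q_0-1)[u^\perp]=-(q_1+q_2)(u,u^\perp)+(\lambda-1)\|u^\perp\|^2\le C\kappa\|u\|_{H^1}\|u^\perp\|_{H^1}.\qedhere
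\]
\end{proof}

Put $F_*=R^2(\lambda-E_R)$. Let $\mathcal F$ be the family of the functions $\pm F_k$ and $\pm F_*$, and let $X=\max_{F\in\mathcal F}F$. Every $F\in\mathcal F$ has mean zero and satisfies $|F|\le R^{d+2}$. We write $\omega^{j,t}$ for the configuration $\omega$ with $\omega_j$ replaced by $t\in[0,1]$.

\begin{lemma}\label{l:influence}
There is a constant $C_2$ such that, if $\sigma^2:=C_2\kappa^4\Gamma_R\le20^{-2}$ and $X(\omega)\le\frac25$, then
\[
\sum_j\sup_{t}\,\bigl|F(\omega^{j,t})-F(\omega)\bigr|^2\le\sigma^2\qquad\text{for all }F\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Let $\omega'=\omega^{j,t}$, mark the associated objects by a prime, and assume first that $Y'\le\frac12$. The form $\dot q=q'-q$ is supported in $Q_j$. By \eqref{cancel} and the bounds $\|\varphi'\|_j\le C$, $\|\varphi'^\perp\|_j\le C\kappa$ of Lemma \ref{l:flat},
\begin{equation}\label{dq}
|\dot q(f,\varphi')|\le C\kappa\|f^\perp\|_j+C\kappa^2\|f\|_j\quad\text{for all }f.
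\end{equation}
The two eigenvalue equations give
\begin{equation}\label{dl}
(\lambda'-\lambda)\la\varphi,\varphi'\ra=\dot q(\varphi,\varphi').
\end{equation}
Hence $|\lambda'-\lambda|\le C\kappa^2R^{-d}$. The corresponding contributions of $F_*$ have a sum of squares at most $C\kappa^4R^{4-d}\le C\kappa^4\Gamma_R$.

Take $b$ and $u$ from Lemma \ref{l:nash}. They depend on $\omega$ and $k$, but not on $j$ or $t$. Since $\la\bar a,\varphi'\ra=1$,
\[
F_k(\omega')-F_k(\omega)=\la b,\varphi'\ra=-\dot q(u,\varphi')+(\lambda'-\lambda)\la u,\varphi'\ra.
\]
By \eqref{dq} and $\|\varphi'\|\le CR^{d/2}$, the absolute value of this is at most
\[
C\kappa\|u^\perp\|_j+C\kappa^2\|u\|_j+C\kappa^2R^{-d/2}\|u\|.
\]
By Lemma \ref{l:nash}, the sum over $j$ of the squares of these bounds is at most $C\kappa^4\Gamma_R$. This fixes $C_2$.

It remains to justify the assumption $Y'\le\frac12$. Move $t$ continuously, starting from $\omega_j$. As long as $Y'\le\frac12$, we have just shown that $Y'\le\frac25+\sigma<\frac12$. So the assumption holds for all $t$.
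\end{proof}

We use the following concentration inequality \cite[Theorem 6.7]{BLM}. If $Z$ is a function of independent random variables and $\sum_j\bigl(Z(\omega)-\inf_tZ(\omega^{j,t})\bigr)^2\le V$ for all $\omega$, then
\begin{equation}\label{BLM}
\PP(Z>\EE Z+s)\le e^{-s^2/(2V)},\qquad s>0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:torus}(a)]
We take $c_\delta$ so small that $\sigma\le\min(\delta,\frac1{20})$ and
\begin{equation}\label{small}
4R^de^{-\delta^2/(72\sigma^2)}\le e^{-\delta^2/(100\sigma^2)}<\tfrac14\delta R^{-d-2}.
\end{equation}
For $F\in\mathcal F$ define
\[
Z_F=\min\bigl\{\tfrac13,\ \max(F,\,3X-\tfrac23)\bigr\}.
\]
Then $|Z_F|\le1$. Moreover $Z_F=F$ if $X\le\frac16$, and $Z_F=\frac13$ if $X\ge\frac13$.

We claim that \eqref{BLM} applies to $Z_F$ with $V=9\sigma^2$. Suppose that $X(\omega)\le\frac25$. The inner maximum is a maximum of the functions $F$ and $3F'-\frac23$, $F'\in\mathcal F$. Its decrease is bounded by the decrease of one of these functions which attains it at $\omega$. Lemma \ref{l:influence} gives the claim at such $\omega$. Suppose next that $X(\omega)>\frac25$. Then $X(\omega^{j,t})>\frac13$ for all $j$ and $t$, since otherwise Lemma \ref{l:influence} at $\omega^{j,t}$ would give $X(\omega)\le\frac13+\sigma<\frac25$. So all the differences vanish.

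For a coupling constant $\kappa'\in[0,\kappa]$, with $R$ and $\mu$ fixed, put
\[
\vartheta(\kappa')=\EE\min\{1,(12X-1)_+\}.
\]
This is a continuous function with $\vartheta(0)=0$, and
\[
\PP(X>\tfrac16)\le\vartheta(\kappa')\le\PP(X>\tfrac1{12})\le\PP(X>\delta).
\]
Assume that $\vartheta(\kappa')\le\frac14\delta R^{-d-2}$. Since $\EE F=0$,
\[
\EE Z_F\le\EE|Z_F-F|\le2R^{d+2}\,\PP(X>\tfrac16)\le\delta/2.
\]
If $F>\delta$, then $Z_F>\delta$. So \eqref{BLM} and a union bound over $\mathcal F$ give
\begin{equation}\label{tail}
\PP(X>\delta)\le4R^de^{-\delta^2/(72\sigma^2)}.
\end{equation}
By \eqref{small} this implies the strict inequality $\vartheta(\kappa')<\frac14\delta R^{-d-2}$. By continuity the assumption therefore holds on all of $[0,\kappa]$. In particular \eqref{tail} holds for the coupling $\kappa$. By Lemma \ref{l:flat}, $X\le\delta$ implies \eqref{regular}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:torus}(b)]
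Consider the second order energy
\[
\Psi(\omega)=\frac{q_2[\sin y]+q_1(\sin y,w)}{\|\sin y\|^2}.
\]
Write $h=\sum_\xi h_\xi e^{i\xi\cdot x}$ and $\cos y=\sum_{n\text{ even}}\gamma_n\sin ny$, where $\gamma_n=4n/(\pi(n^2-1))$ and $\sum\gamma_n^2=1$. Solving \eqref{w} in Fourier series gives
\[
\Psi=\frac1{|\TT|}\int_\TT W+\sum_\xi|h_\xi|^2\Bigl(|\xi|^2-\sum_n\frac{\gamma_n^2|\xi|^4}{|\xi|^2+n^2-1}\Bigr)=\frac1{|\TT|}\int_\TT W+\sum_\xi\varrho(\xi)|h_\xi|^2.
\]
By independence, $\EE\Psi=\kappa^2\cV_R(\mu)$. Also $|\Psi|\le C\kappa^2$.

Let $X(\omega)\le\delta$ and $\omega'=\omega^{j,t}$. Then $X(\omega')\le2\delta$ by Lemma \ref{l:influence}. In the notation of its proof, \eqref{cancel} and Lemma \ref{l:flat} give
\[
\dot q(\varphi,\varphi')=\dot q_1(\sin y,w+w')+\dot q_2[\sin y]+O(\delta\kappa^2).
\]
By \eqref{w} we have $q_1'(\sin y,w)=q_1(\sin y,w')$. So the two main terms add up to $\|\sin y\|^2(\Psi'-\Psi)$, and they are $O(\kappa^2)$. Since $\la\varphi,\varphi'\ra=(1+O(\delta))\|\sin y\|^2$, it follows from \eqref{dl} that the function $f=\lambda-1-\Psi$ satisfies
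\begin{equation}\label{df}
|f(\omega^{j,t})-f(\omega)|\le C\delta\kappa^2R^{-d}\qquad\text{if }X(\omega)\le\delta.
\end{equation}
For every configuration $|f|\le C\kappa^2$.

Let $\EE_\theta$ be the expectation for the law $\mu+\theta(\mu'-\mu)$, $0\le\theta\le1$. Then
\[
\frac d{d\theta}\EE_\theta f=\sum_j\EE_\theta\int\bigl(f(\omega^{j,t})-f(\omega)\bigr)\,d(\mu'-\mu)(t).
\]
For this law too, $X>\delta$ has probability at most $\delta R^{-d}$, by \eqref{tail} and \eqref{small}. So \eqref{df} bounds the derivative by $C\delta\kappa^2\|\mu'-\mu\|_{\rm TV}$. Integrate over $\theta$.
\end{proof}

\section{Multiscale analysis}\label{s:msa}

In this section we prove Proposition \ref{p:msa}. Constants depend only on $d,l,g,v,\kappa_1$ and the bound on the density. Energies lie in $I=[0,E_1]$, and $G_\Lambda=(\cH_\Lambda-E)^{-1}$, with the convention $\|G_\Lambda\|=\infty$ at eigenvalues. A cube $\Lambda$ of side $L$ is \emph{$(E,m)$-good} if
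\[
\|G_\Lambda\|\le e^{\sqrt L}\qquad\text{and}\qquad\|\chi_kG_\Lambda\chi_j\|\le e^{-m|k-j|}\ \text{ for }|k-j|\ge L/10.
\]
It is \emph{nearly $(E,m)$-good} if these bounds hold with an additional factor $4$. Throughout, $L$ is large and $\ell=\lfloor L^{1/\alpha}\rfloor$.

\begin{lemma}\label{l:det}
Let $\Lambda$ have side $L$ and let $\ell^{-1/3}\le m\le2$. Let $B\subset\Lambda$ be covered by at most $\ell$ cubes of side $5\ell$. Suppose that every subcube of side $\ell$ which is not contained in $B$ is nearly $(E,m)$-good.
\begin{enumerate}
\item[(a)] If $B=\varnothing$, then $\|G_\Lambda\|\le e^{2\sqrt\ell}$.
\item[(b)] If $\|G_\Lambda\|\le4e^{\sqrt L}$, then $\|\chi_kG_\Lambda\chi_j\|\le e^{-(m-\ell^{-1/2})|k-j|}$ for $|k-j|\ge L/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\cH_\Lambda-E)u=f$ and $U_i=\|\chi_iu\|$. For $i\in\Lambda\setminus B$ choose a subcube $\Lambda(i)\ni i$ of side $\ell$ with $\dist(i,\Lambda\setminus\Lambda(i))\ge\ell/3$. Multiply $u$ by a smooth cutoff in $x$, apply $G_{\Lambda(i)}$, and estimate the commutator by Caccioppoli's inequality. This gives
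\begin{equation}\label{gri}
U_i\le Ce^{\sqrt\ell}\|\chi_{\Lambda(i)}f\|+C\sum_{i'\in\Lambda(i),\ |i'-i|\ge\ell/4}e^{-m|i'-i|}U_{i'}.
\end{equation}
If $B=\varnothing$, squaring and summing over $i$ gives $\|u\|\le C\ell^{d/2}e^{\sqrt\ell}\|f\|+\frac12\|u\|$. This proves (a).

For (b), let $f=\chi_jf$ and $\|f\|=1$. Let $M(r)$ be the norm of $u$ on the cells with $|i-j|\ge r$. Call an integer $r\ge0$ \emph{clear} if no point of $B\cup\{j\}$ has its distance from $j$ in $[r-\ell,r+\ell]$. At most $8\ell^2$ integers are not clear. The clear integers in $[0,|k-j|]$ form at most $\ell+1$ intervals, separated by gaps of length at least $\ell$.

Let $[r_1,r_2]$ be one of these intervals and put $\tilde m=m-\ell^{-2/3}$. If $r=|i-j|$ lies in it, then \eqref{gri} gives $U_i\le\max_{i'}e^{-\tilde m|i'-i|}U_{i'}$, where $\ell/4\le|i'-i|\le\ell$. Iterating until the interval is left, we obtain
\begin{equation}\label{annulus}
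U_i\le e^{-\tilde m(r-r_1)}M(r_1-\ell)+e^{-\tilde m(r_2-r)}M(r_2).
\end{equation}
Put $r_0=\lceil2\sqrt L/\tilde m\rceil+3$ and suppose that $r_2-r_1\ge r_0+3$. Apply the bound on $\|G_\Lambda\|$ to $\eta u$, where the cutoff $\eta$ vanishes inside the radius $r_2-r_0$ and equals one outside it. Then $M(r_2)$ is at most $Ce^{\sqrt L}$ times the norm of $u$ on the cells within distance one of that radius. Insert \eqref{annulus} and absorb its second term. The result is
\[
M(r_2)\le e^{4\sqrt L-\tilde m(r_2-r_1)}M(r_1-\ell).
\]
For $r_2-r_1<r_0+3$ this is trivially true. Multiplying these inequalities and using $M(0)\le4e^{\sqrt L}$ gives
\[
U_k\le\exp\bigl(5\ell\sqrt L-\tilde m(|k-j|-10\ell^2)\bigr).
\]
Since $|k-j|\ge L/10$ and $L\ge\ell^\alpha$, this proves (b).
\end{proof}

The next lemma replaces monotonicity. We use the following form of Cartan's estimate, obtained by applying \cite[Lecture 11]{L} along a chain of discs. Let $\Phi$ be holomorphic in the $\rho$-neighbourhood of $[0,1]$, with $|\Phi|\le1$ and $|\Phi(0)|\ge e^{-K}$, $K\ge1$. Then, with constants depending on $\rho$,
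\begin{equation}\label{cartan}
\bigl|\{t\in[0,1]\mid|\Phi(t)|<e^{-T}\}\bigr|\le Ce^{-cT/K},\qquad T>0.
\end{equation}

\begin{lemma}\label{l:cartan}
Let $\varnothing\ne B\subset\Lambda$, and fix the variables outside $B$. Suppose that $\|G_\Lambda\|\le e^M$, $M\ge1$, for one choice $\omega^0\in[0,1]^B$ of the variables in $B$. Then, with respect to the variables in $B$,
\[
\PP\bigl(\|G_\Lambda\|>e^T\bigr)\le C^{|B|}\exp\Bigl(-\frac{cT}{|B|M^{d+1}}\Bigr),\qquad T>0.
\]
\end{lemma}

\begin{proof}
The coefficients in \eqref{form} are polynomials in the variables. So they define a holomorphic family $\cH(z)\colon H_0^1\to H^{-1}$ on the region covered by $\Lambda$, for $z\in\mathbb C^B$. Let $G^0=(\cH(\omega^0)-E)^{-1}$. Its norm from $H^{-1}$ to $H_0^1$ is at most $Ce^M$.

Let $a(x)=\exp(-\dist(x,\Sigma_B))$, where $\Sigma_B$ is the union of the bases of the cells of $B$. Put $|u|_a=\|au\|_{H^1}$ and let $|f|_a^*$ be the dual norm. Then $|u|_a\le C\|u\|_{H^1}$. For bounded $z,z'$ we have
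\begin{equation}\label{lip}
|(\cH(z)-\cH(z'))u|_a^*\le C\|z-z'\|_\infty|u|_a.
\end{equation}
Subdivide the cells of $\Lambda$ within distance $r$ of $B$ into boxes of size $\epsilon$. Let $P$ be the orthogonal projection onto the functions which are constant on these boxes and vanish elsewhere. By Poincar\'e's inequality,
\begin{equation}\label{proj}
\|au\|\le\|Pau\|+C\epsilon|u|_a+e^{-cr}\|u\|.
\end{equation}
We add an absorbing term and consider $\widetilde\cH(z)=\cH(z)-E-i\,aPa$.

Let $z\in[0,1]^B$, $\widetilde\cH(z)u=f$ and $|f|_a^*\le1$. Testing with $u$ and taking imaginary parts gives $\|Pau\|^2\le|u|_a$. Testing with $a^2u$, taking real parts and using $|\nabla a|\le a$ gives
\[
|u|_a^2\le C\|au\|^2+C|u|_a.
\]
Finally $u=G^0\bigl(f+i\,aPau+(\cH(\omega^0)-\cH(z))u\bigr)$, so $\|u\|\le Ce^M(1+|u|_a)$. Inserting the first and the last of these bounds in \eqref{proj}, we find
\[
\|au\|\le|u|_a^{1/2}+C(\epsilon+e^{M-cr})(1+|u|_a).
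\]
Choose $\epsilon$ to be a small constant and $r$ a large constant multiple of $M$. Then $|u|_a\le C$. The rank of $P$ is $n\le C|B|M^d$.

Since $\widetilde\cH(z)$ is Fredholm of index zero, it has an inverse $\widetilde G(z)$, whose norm from $|\cdot|_a^*$ to $|\cdot|_a$ is at most $C$. By \eqref{lip} and a Neumann series, this remains true, with holomorphic dependence, when $z$ is within a fixed distance $\rho$ of $[0,1]^B$ in the maximum norm. On the range of $P$ define
\[
S(z)=1+i\,Pa\,\widetilde G(z)\,aP,\qquad\Phi(z)=\det S(z).
\]
Then $\|S\|\le C$ and $|\Phi|\le e^{Cn}$. For real $z$ the resolvent identity shows that $G_\Lambda$ exists exactly when $\Phi\ne0$, and that then
\[
S^{-1}=1-i\,Pa\,G_\Lambda\,aP,\qquad G_\Lambda=\widetilde G-i\,\widetilde G\,aP\,S^{-1}Pa\,\widetilde G.
\]
The first formula gives $|\Phi(\omega^0)|\ge e^{-CnM}$. The second, with $\|S^{-1}\|\le e^{Cn}/|\Phi|$, bounds $G_\Lambda$ from $|\cdot|_a^*$ to $|\cdot|_a$ by $e^{Cn}/|\Phi|$. With $D=\cH(z)-\cH(\omega^0)$ we have
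\[
G_\Lambda=G^0-G^0DG^0+G^0DG_\Lambda DG^0.
\]
So by \eqref{lip} the $L^2$ norm satisfies $\|G_\Lambda\|\le e^{CnM}/|\Phi(z)|$.

Apply \eqref{cartan}, with $K=CnM$, to $e^{-Cn}\Phi$ on each segment from $\omega^0$ to the boundary of $[0,1]^B$. Lebesgue measure on the cube is an average over these segments of the measures $|B|t^{|B|-1}dt$. Hence the set where $\|G_\Lambda\|>e^T$ has measure at most $C|B|e^{-cT/(nM)}$. The density of the law contributes a factor $C^{|B|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:msa}]
Put $m=c\sqrt s\le1$ with a small constant $c$, and $m_L=m+L^{-1/3}$. Call a cube of side $L$ \emph{good} if it is $(E,m_L)$-good.

\emph{Step 1: fixed energy.} We show that for every $E\in I$ and every $L\ge\ell_0$,
\begin{equation}\label{fixed}
\PP(\text{a cube of side $L$ is not good})\le L^{-p}.
\end{equation}
If $\cH_\Lambda\ge E+s$, the Combes--Thomas argument \cite{CT} gives $\|\chi_kG_\Lambda\chi_j\|\le Cs^{-1}e^{-c'\sqrt s\,|k-j|}$. Since $s\ge\ell_0^{-1/2}$, such a cube is good if its side is at least $\ell_0$. So \eqref{initial} gives \eqref{fixed} for $L\le\ell_0^\alpha$.

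Let $\Lambda$ have side $L>\ell_0^\alpha$, and assume \eqref{fixed} for the side $\ell$. Partition $\ZZ^d$ into blocks of side $\ell$. Call a subcube $\Lambda'\subset\Lambda$ of side $\ell$ \emph{suspicious} if, for some union $\mathcal S$ of blocks, possibly empty,
\[
\PP\bigl(\Lambda'\text{ is not good}\mid\omega_k,\ k\in\Lambda'\setminus\mathcal S\bigr)>\tfrac12L^{-d}.
\]
This depends only on the variables in $\Lambda'$. A cube which is not good is suspicious. Since $\Lambda'$ meets at most $2^d$ blocks, Markov's inequality shows that it is suspicious with probability at most $CL^d\ell^{-p}$. So the probability that there are $\ell$ disjoint suspicious cubes is at most $(CL^{2d}\ell^{-p})^\ell\le e^{-\ell}$.

Outside this event take a maximal disjoint family of suspicious cubes. Let $B$ be the part of $\Lambda$ covered by the blocks which meet the $\ell$-neighbourhoods of its members. Then $B$ contains all suspicious cubes and is covered by fewer than $\ell$ cubes of side $5\ell$. There are at most $L^{d\ell}$ possibilities for $B$.

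Resample the variables in $B$. A subcube contained in $B$ then fails to be good with probability at most $\ell^{-p}\le\frac12L^{-d}$. Any other subcube is not suspicious, so the same bound $\frac12L^{-d}$ applies to it. Hence for some choice of the variables in $B$ all subcubes are good. For that choice $\|G_\Lambda\|\le e^{2\sqrt\ell}$ by Lemma \ref{l:det}(a).

For a fixed set $B$, the existence of such a choice depends only on the variables outside $B$. We apply Lemma \ref{l:cartan} with $M=2\sqrt\ell$, $T=\sqrt L\ge\ell^{3d+3}$ and $|B|\le C\ell^{d+1}$, and sum over the possible non-empty sets $B$. The total probability that $\|G_\Lambda\|>e^{\sqrt L}$ in this situation is at most
\[
L^{d\ell}\exp\bigl(C\ell^{d+1}-c\,\ell^{3(d+1)/2}\bigr)\le e^{-\ell}.
\]
Otherwise $\Lambda$ is good by Lemma \ref{l:det}(b), because $m_\ell-\ell^{-1/2}\ge m_L$. We have shown that
\begin{equation}\label{strong}
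\PP(\Lambda\text{ is not good})\le2e^{-\ell}\qquad\text{for }L>\ell_0^\alpha.
\end{equation}
This closes the induction and proves (L3).

\emph{Step 2: all energies at once.} Let $\Lambda_1,\Lambda_2$ be disjoint cubes of side $L>\ell_0^\alpha$. We show that, with probability at least $1-e^{-\ell/2}$, for every $E\in I$ one of them satisfies
\begin{equation}\label{two}
\|G_{\Lambda_i}\|<\infty,\qquad\|\chi_kG_{\Lambda_i}\chi_j\|\le e^{-m|k-j|}\ \text{ for }|k-j|\ge L/10.
\end{equation}
As in \cite{GK}, we discretize the energy. Take a grid of mesh $e^{-4\ell}$ in $I$. By the resolvent identity, a cube of side $\ell$ which is good at a grid point is nearly $(E,m_\ell)$-good for all $E$ within $e^{-4\ell}$ of it. The probability that at some grid point $\Lambda_i$ contains $\ell$ disjoint subcubes which are not good is at most $Ce^{4\ell}(L^d\ell^{-p})^\ell\le e^{-\ell}$. Outside this event, Lemma \ref{l:det} applies to $\Lambda_i$ at every $E\in I$, with a set $B$ depending on $E$.

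It remains to exclude that both resolvents have norm larger than $4e^{\sqrt L}$ at the same $E\in I$. In that case $\cH_{\Lambda_2}$ has an eigenvalue $E'$ within $\frac14e^{-\sqrt L}$ of $E$, and $\Lambda_1$ is not good at the point of $I$ nearest to $E'$. There are at most $CL^d$ relevant eigenvalues $E'$, and they are independent of $\cH_{\Lambda_1}$. By \eqref{strong} this has probability at most $CL^de^{-\ell}$. This proves the claim.

\emph{Step 3: localization.} Let $L$ be odd, and let $\Lambda_L(k)$ be the cube of side $L$ centred at $k$. If it satisfies \eqref{two} and $\psi$ solves $\cH\psi=E\psi$ in it, then the argument which gave \eqref{gri} shows that
\begin{equation}\label{eig}
\|\chi_k\psi\|\le CL^de^{-mL/2}\|\chi_{\Lambda_L(k)}\psi\|.
\end{equation}
Given distant sites $j,k$, take the largest odd $L\le|k-j|$. Let $\Lambda$ be a cube containing $\Lambda_L(j)$ and $\Lambda_L(k)$. Let $\psi_n$ be orthonormal eigenfunctions of $\cH_\Lambda$ which span its spectral subspace for $I$. The heat kernel is dominated by a constant multiple of the free one, so $\sum_n\|\chi_i\psi_n\|^2\le C$ for every $i$. On the event of Step 2, \eqref{eig} and the Cauchy--Schwarz inequality therefore give
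\[
\sum_n\|\chi_k\psi_n\|\,\|\chi_j\psi_n\|\le CL^{2d}e^{-mL/2}.
\]
This bounds $\|\chi_kf(\cH_\Lambda)\chi_j\|$ for all $|f|\le1$ supported in $I$, and the event does not depend on $\Lambda$. By strong resolvent convergence the bound passes to $\cH$ for continuous $f$ supported in $(0,E_1)$. By bounded pointwise limits it passes to all Borel functions supported there. Off the event we use the trivial bound $1$. Since $\zeta<1/\alpha$, this proves (L2). By the RAGE theorem, (L2) implies that the spectrum in $(0,E_1)$ is almost surely pure point.

Finally, by the Borel--Cantelli lemma, almost surely the conclusion of Step 2 holds for all large odd $L$ and all pairs $\Lambda_L(k),\Lambda_L(j)$ with $|k|\le L$ and $|j-k|\in\{L,L+1\}$. Let $\psi$ be an eigenfunction with eigenvalue in $I$, and choose $k$ with $\chi_k\psi\ne0$. By \eqref{eig}, the cube $\Lambda_L(k)$ violates \eqref{two} for all large $L$. Hence \eqref{eig} holds at every $j$ with $|j-k|\in\{L,L+1\}$. So $\psi$ decays at a rate of at least $m/2$.
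\end{proof}

\end{document}
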